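# The Hartle–Hawking–Israel state by squaring time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that the Hartle–Hawking–Israel state on a spacetime with a static bifurcate Killing horizon exists, is pure and Hadamard, and is the unique regular extension of the double KMS state. In the variable $\mu=t^2$, a Euclidean solution and the wave with the same Cauchy data join into one solution of a differential equation with smooth coefficients. Cutting its Fourier transform in half gives the Hadamard condition.

## 1. Introduction

### Previous results

The state was proposed by Hartle and Hawking [HH] and Israel [I]. Kay [K] constructed it on the Schwarzschild double wedge, Kay and Wald [KW] proved uniqueness theorems, and Jacobson [J] described it formally using half of the Euclidean section. Sanders [Sa] first proved its existence across a static horizon, by comparing the Lorentzian and Riemannian Hadamard parametrices.

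The simplest proof known to me is Gérard's [G1], which identifies the covariances with a Calderón projector. Its Hadamard argument, reused for stationary horizons in [G2], is a brief comparison of symbols resting on three substantial theorems:

1. Calderón projectors are matrices of classical pseudodifferential operators.
2. There is a reference Hadamard state whose Cauchy covariances are classical pseudodifferential operators. This comes from the parametrix construction of [GW1].
3. The thermal states in the wedges are Hadamard [SV, Sa].

### What is new

We prove the main theorem of [G1] in full, **without any of these three results**. We construct no parametrix, symbol expansion or reference state.

* The Hadamard property follows from Theorem 2: *the wave with the same Cauchy data as a one-sided Euclidean solution has positive frequency*. The proof treats all points of the Cauchy surface alike, including the bifurcation surface.
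* Positivity, the commutation relations and purity are read off from a single formula, (8).

The microlocal tools are elliptic regularity and propagation of singularities, both of which also underlie the earlier proofs. We assume only $m>0$, as in [Sa], rather than $\inf m>0$, and we use no completeness of the Riemannian metrics.

For analytic metrics, results like Theorem 2 are due to Schapira [Sc] and Gérard–Wrochna [GW2]. Our metrics are only smooth. The device of gluing an elliptic and a hyperbolic region through the square of a defining function, with powers of $\mu+i0$, comes from Vasy's work on asymptotically hyperbolic and de Sitter spaces [V]. To my knowledge, its use at a Cauchy surface is new, as is the regularity argument in Step 4 of Section 3. Other borrowed ideas are credited where they occur.

## 2. Setting and statement

### The spacetime

The geometric hypotheses are those of [G1]. The spacetime $(M,g)$ is globally hyperbolic, with a complete Killing field $V$. The zero set $B$ of $V$ is a compact connected orientable submanifold of codimension two. It lies in a smooth spacelike Cauchy surface $(\Sigma,h)$ along which $V=vn$, with $n$ the future unit normal.

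Put $\Sigma^\pm=\{\pm v>0\}$. The double wedge $W$ is the domain of dependence of $\Sigma\setminus B$. In Killing time $T$,
$$W=\mathbb R\times(\Sigma\setminus B),\qquad g=-v^2dT^2+h .$$
On $B$, the function $|dv|_h$ is a positive constant $\kappa$, the surface gravity [Sa, §2.1]. The wedge reflection restricts to an isometric involution $r$ of $\Sigma$ that fixes $B$ pointwise and satisfies $v\circ r=-v$.

Let $P=-\Box_g+m$, where $m>0$ is smooth, $Vm=0$ on $W$, and $m\circ r=m$ on $\Sigma$. Set
$$\beta=2\pi/\kappa,\qquad b=\beta/2 .$$

### States

The $L^2$ pairings $(\cdot|\cdot)$ and all Hermitian forms are antilinear in the first slot. Let $E=E_{\rm ret}-E_{\rm adv}$ be the causal propagator, and put
$$\rho\phi=(\phi|_\Sigma,\ i^{-1}\partial_n\phi|_\Sigma),\qquad q(f,f')=(f_0|f_1')_\Sigma+(f_1|f_0')_\Sigma .$$

As in [G1], quasi-free states are gauge invariant. Such a state is given by its *Cauchy covariances*: Hermitian forms $\lambda^\pm\ge0$ on $C_c^\infty(\Sigma)^2$ with $\lambda^+-\lambda^-=q$. By [KW] (see [GW2, Prop. 2.1]), it is pure if and only if $\lambda=\lambda^++\lambda^-$ satisfies
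$$\lambda(f,f)=\sup_{f'\ne0}\frac{|q(f,f')|^2}{\lambda(f',f')}\quad\text{for all }f. \tag{1}$$

The *spacetime covariances* are defined by $(F|\Lambda^\pm F')_M=\lambda^\pm(\rho EF,\rho EF')$. They satisfy $P\Lambda^\pm=0$ and $\Lambda^+-\Lambda^-=iE$. The state is *Hadamard* [R] if
$$\mathrm{WF}'(\Lambda^\pm)\subset\mathcal N^\pm\times\mathcal N^\pm .$$
Here $\mathcal N^+$ is the set of null covectors that are positive on future timelike vectors, and $\mathcal N^-=-\mathcal N^+$.

### The double KMS state

Let $\mathfrak h=L^2(\Sigma^+,v^{-1}d\mathrm{vol}_h)$. Define the self-adjoint operator $\epsilon\geq 0$ on $\mathfrak h$ by closing the form
$$\|\epsilon f\|^2=\int_{\Sigma^+}(|\nabla f|^2+m|f|^2)\,v\,d\mathrm{vol}_h,\qquad f\in C_c^\infty(\Sigma^+).$$
It is injective, and $C_c^\infty(\Sigma^+)$ is a core for it. Identify a function $f$ on $\Sigma\setminus B$ with the pair $(f,f\circ r)$ on $\Sigma^+$. On $\mathfrak h\oplus\mathfrak h$ put
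$$A=\frac{\epsilon}{\sinh b\epsilon}\begin{pmatrix}\cosh b\epsilon&-1\\-1&\cosh b\epsilon\end{pmatrix},\qquad
A^{-1}=\frac{1}{\epsilon\sinh b\epsilon}\begin{pmatrix}\cosh b\epsilon&1\\1&\cosh b\epsilon\end{pmatrix}.$$
The double $\beta$-KMS state $\omega_\beta$ on $W$ has covariances
$$\lambda_\beta^\pm(f,f)=\tfrac12\Big(\|A^{1/2}f_0\|^2+\big\|A^{-1/2}|v|f_1\big\|^2\pm q(f,f)\Big),\qquad f\in C_c^\infty(\Sigma\setminus B)^2. \tag{2}$$
These are the forms $\pm q\,c^\pm$ of [G1, §6.1], where $\epsilon$ is transported to $L^2(d\mathrm{vol}_h)$ by the unitary $f\mapsto|v|^{-1/2}f$.

### The Euclidean section

Give $(\mathbb R/\beta\mathbb Z)\times\Sigma^+$ the metric $\hat g=v^2d\tau^2+h$. We recall why adding $B$ produces a smooth Riemannian manifold $N$.

Let $\ell$ be the signed distance to $B$ in $\Sigma$, positive on $\Sigma^+$. Near $B$ we have $h=d\ell^2+k_\ell$, and $r$ acts by $\ell\mapsto-\ell$. So $k_\ell$ and $m$ are even in $\ell$, while $v$ is odd, and $v^2=\kappa^2\ell^2(1+\ell^2\alpha)$ with $\alpha$ smooth and even. Smooth even functions of $\ell$ are smooth functions of $\ell^2$ [Wh]. In the coordinates $x_1+ix_2=\ell e^{i\kappa\tau}$,
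$$\hat g=dx_1^2+dx_2^2+\alpha\,(x_1dx_2-x_2dx_1)^2+k_\ell .$$
Hence $\hat g$ and $m$ extend smoothly across $x_1=x_2=0$.

Let $\Omega=\{0<\tau<b\}\subset N$, with outward unit normal $\nu$. Its boundary is the fixed set of the isometry $\theta:\tau\mapsto-\tau$. We identify $\Sigma$ isometrically with $\partial\Omega$ by sending $y\in\Sigma^+$ to $(0,y)$ and $r(y)$ to $(b,y)$. Near $B$ this is the smooth map $(x_1,x_2)=(\ell,0)$.

Let $K=-\Delta_{\hat g}+m$, and let $G$ be its Friedrichs Green operator. Thus, for $\psi\in C_c^\infty(N)$, the function $G\psi$ is the solution of $Kw=\psi$ in the closure of $C_c^\infty(N)$ for the energy $\int_N(|\nabla w|^2+m|w|^2)$. It exists by the Riesz theorem and is smooth. By duality, $G$ also acts on compactly supported distributions.

The *Calderón projector* is
$$Df=\gamma\big((Gjf)|_\Omega\big),\qquad f\in C_c^\infty(\Sigma)^2,$$
where
$$\gamma u=(u|_\Sigma,\partial_\nu u|_\Sigma),\qquad (jf|w)_N=(f_1|w)_\Sigma-(f_0|\partial_\nu w)_\Sigma .$$

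**Theorem 1** (Sanders, Gérard).

1. *The forms $\lambda^+(f,f')=q(f,Df')$ and $\lambda^-=\lambda^+-q$ are the Cauchy covariances of a quasi-free state $\omega_{\rm HHI}$ on $M$.*
2. *This state is pure and Hadamard.*
3. *It restricts to $\omega_\beta$ on $W$, and its spacetime covariances map $C_c^\infty(M)$ continuously into $C^\infty(M)$. It is the only quasi-free state with these two properties.*

### Standard tools

Besides basic facts on Sobolev spaces and wave front sets, we use the following.

**(C) The Cauchy problem** ([BGP, Ch. 3], [Hö, §23.2]). Data in $\mathcal D'(\Sigma)^2$ determine a unique distribution solution of $P\phi=0$. In Gaussian coordinates $(t,y)$ at $\Sigma$, it is smooth in $t$ with values in distributions in $y$. Green's formula reads
$$q(\rho\phi,\rho EF)=-i(\phi|F)_M,\qquad F\in C_c^\infty(M). \tag{3}$$
For any wave operator, a local solution in this class is smooth near a point of the initial surface if its source and Cauchy data are smooth near that point.

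**(E) Elliptic regularity** [Hö, Thm. 8.3.1]. For a differential operator $L$ with smooth coefficients, $\mathrm{WF}(w)\subset \mathrm{WF}(Lw)\cup\mathrm{Char}\,L$.

**(P) Propagation** [Hö, Thm. 26.1.1]. If the principal symbol of $L$ is real, then outside $\mathrm{WF}(Lw)$ the set $\mathrm{WF}(w)$ is a union of bicharacteristics.

Smoothness of a $\mathcal D'$-valued function means smoothness after pairing with each test function. The usual rules of calculus apply, by the Banach–Steinhaus theorem.

## 3. Euclidean solutions give positive frequency waves

In Sections 3 and 4 no Killing field is needed. The spacetime is any globally hyperbolic one, $\Sigma$ is any smooth spacelike Cauchy surface, and $m$ is any smooth real function.

Say that two smooth functions $a(t)$ and $\hat a(s)$ on $[0,\delta)$, possibly vector valued, **match** if
$$\hat a^{(j)}(0)=i^ja^{(j)}(0)\quad\text{for all }j\ge0 .$$
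In other words, their Taylor series are related by $t=is$.

A **cap** is a Riemannian manifold $(\overline\Omega,\hat g)$ with interior $\Omega$ and boundary $\Sigma$, together with a smooth potential $\hat m>0$, subject to the following condition. In Gaussian normal coordinates near each point of $\Sigma$, write
$$g=-dt^2+h_t,\qquad \hat g=ds^2+\hat h_s,$$
with $t$ increasing to the future and $s>0$ in $\Omega$. Then $(h_t,m_t)$ must match $(\hat h_s,\hat m_s)$. Both are real, so their odd Taylor coefficients vanish.

Put $K=-\Delta_{\hat g}+\hat m$. In these coordinates,
$$\begin{aligned}P&=\partial_t^2+\big(\partial_t\log\sqrt{\det h_t}\big)\partial_t-\Delta_{h_t}+m_t,\\
K&=-\partial_s^2-\big(\partial_s\log\sqrt{\det \hat h_s}\big)\partial_s-\Delta_{\hat h_s}+\hat m_s .\end{aligned}\tag{4}$$

Let $u\in H^1_{\rm loc}(\overline\Omega)$ solve $Ku=0$ in $\Omega$. Then $u$ is smooth in $s\ge0$ with values in $\mathcal D'$. Indeed, it is continuous by the trace theorem. The equation has the form $\partial_s^2u=\partial_s(R_0u)+R_2u$, with $R_0,R_2$ differential operators in $y$ depending smoothly on $s$. Integrating once shows that $u\in C^k$ implies $u\in C^{k+1}$.

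In particular $\gamma u=(u,-\partial_su)|_{s=0}\in\mathcal D'(\Sigma)^2$ is defined.

**Theorem 2.** *Let $u\in H^1_{\rm loc}(\overline\Omega)$ solve $Ku=0$ in a cap. Let $\phi$ solve $P\phi=0$ with $\rho\phi=\gamma u$. Then $\mathrm{WF}(\phi)\subset\mathcal N^+$.*

**Proof.** We begin with a remark from calculus. If $a$ and $\hat a$ match, *glue* them by setting
$$\tilde a(\mu)=a(\sqrt\mu)\quad(\mu\ge0),\qquad \tilde a(\mu)=\hat a(\sqrt{-\mu})\quad(\mu\le0).$$
Let $z=(\mu+i0)^{1/2}$, which equals $\sqrt\mu$ for $\mu\ge0$ and $i\sqrt{-\mu}$ for $\mu\le0$. Then, for every $k$,
$$\tilde a(\mu)=\sum_{j=0}^{2k}\frac{a^{(j)}(0)}{j!}\,z^j+\text{a $C^k$ function of }\mu . \tag{5}$$
To see this, note that for $\mu=t^2\ge0$ the remainder is $t^{2k+1}$ times a smooth function of $t$. Since $\partial_\mu=(2t)^{-1}\partial_t$, its $\mu$-derivatives of order at most $k$ tend to $0$ as $\mu\downarrow0$. The same holds as $\mu\uparrow0$.

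Now fix $y_0\in\Sigma$ and work in Gaussian coordinates near it.

*Step 1: glue the operators.* Glue $(h_t,m_t)$ and $(\hat h_s,\hat m_s)$ into $(\tilde h_\mu,\tilde m_\mu)$. Only even $j$ occur in (5), and $z^2=\mu$, so the result is smooth. Define
$$L=4\mu\partial_\mu^2+2\partial_\mu+4\big(\partial_\mu\log\sqrt{\det\tilde h_\mu}\big)\mu\partial_\mu-\Delta_{\tilde h_\mu}+\tilde m_\mu .$$
For $f$ smooth in $\mu$ with values in $\mathcal D'$, the chain rule gives
$$(Lf)(t^2)=P_e\big[f(t^2)\big],\qquad (Lf)(-s^2)=K_e\big[f(-s^2)\big]. \tag{6}$$
Here $P_e$ and $K_e$ are the operators (4) formed from $(\tilde h_{t^2},\tilde m_{t^2})$ and $(\tilde h_{-s^2},\tilde m_{-s^2})$. They have smooth coefficients for both signs of $t$ and $s$, and they equal $P$ and $K$ for $t,s\ge0$.

*Step 2: glue the solutions.* The condition $\rho\phi=\gamma u$ says that $u(0)=\phi(0)$ and $\partial_su(0)=i\partial_t\phi(0)$. The equations $P\phi=0$ and $Ku=0$ determine the remaining Taylor coefficients recursively. By (4), the substitution $t=is$ turns one recursion into the other. So $\phi$ and $u$ match. Glue them into $w$.

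By (6), $Lw=0$ for $\mu\ne0$. The identities
$$(4\mu\partial_\mu^2+2\partial_\mu)z^j=j(j-1)z^{j-2},\qquad \mu\partial_\mu z^j=\tfrac j2z^j$$
hold in the upper half-plane, and hence for the boundary distributions. Their right sides are continuous for every integer $j\ge0$. So (5) with $k=2$ shows that $Lw$ is a continuous $\mathcal D'$-valued function of $\mu$. Therefore $Lw=0$ across $\mu=0$.

*Step 3: cut the Fourier transform in half.* Let $\chi=\chi_1(\mu)\chi_2(y)$ be a cutoff equal to $1$ on a neighbourhood $O$ of $(0,y_0)$. Let $(\zeta,\eta)$ be dual to $(\mu,y)$. The principal symbol of $L$ is $-4\mu\zeta^2+|\eta|^2_{\tilde h}$, which is nonzero when $\zeta=0$ and $\eta\neq0$. By (E), $\widehat{\chi w}$ decays rapidly in a conic neighbourhood of $\{\zeta=0\}$. Write
$$\chi w=w_++w_-,\qquad \widehat{w_\pm}=\mathbf 1_{\{\pm\zeta>0\}}\,\widehat{\chi w}.$$
Each $\widehat{w_\pm}$ is polynomially bounded and decays rapidly outside a closed subcone of $\{\pm\zeta>0\}$. Hence
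$$\mathrm{WF}(w_\pm)\subset\{\pm\zeta>0\}.$$
On $O$ we have $Lw_-=-Lw_+$, and the two sides have disjoint wave front sets. So **$Lw_-$ is smooth on $O$.**

Moreover, **$w_-$ is smooth in $\mu$ with values in $\mathcal D'$.** Indeed, its pairing with a test function $\psi(y)$ is the negative frequency part of
$$\mu\mapsto\chi_1(\mu)\langle w(\mu),\chi_2\psi\rangle .$$
Expand this function by (5). The Fourier transform of $z^j$ is supported in $\zeta\ge0$, because $z^j$ extends holomorphically, with polynomial growth, to the upper half-plane. So $\widehat{\chi_1z^j}$ decays rapidly as $\zeta\to-\infty$. The remainder contributes $O(|\zeta|^{-k})$, and $k$ is arbitrary. The negative frequency part is therefore smooth. Its values and derivatives are distributions in $\psi$, being limits of truncated Fourier integrals.

*Step 4: the negative half contributes no singularity.* By Step 3 we may apply (6) to $w_-$.

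The distribution $w_-(-s^2)$ is defined for both signs of $s$, and $K_e[w_-(-s^2)]$ is smooth near $(0,y_0)$. By interior elliptic regularity, $w_-(-s^2)$ is smooth there. In particular $w_-(0)$ is smooth near $y_0$.

Next, $P_e[w_-(t^2)]$ is smooth near $(0,y_0)$, and $w_-(t^2)$ has the smooth Cauchy data $(w_-(0),0)$. By (C), $w_-(t^2)$ is smooth near $(0,y_0)$.

Thus, for small $t>0$ and $y$ near $y_0$,
$$\phi(t)=w_+(t^2)+\text{a smooth function}.$$
The map $t\mapsto t^2$ is an increasing diffeomorphism for $t>0$. So over this region every covector in $\mathrm{WF}(\phi)$ is positive on $\partial_t$.

By (E) and (P), $\mathrm{WF}(\phi)$ is a union of inextendible null bicharacteristics. Each crosses $\Sigma$ transversally at some point $y_0$, and so meets the corresponding region. It therefore lies in $\mathcal N^+$. ∎

## 4. Every cap defines a pure Hadamard state

We use the Dirichlet and Neumann problems on the cap. Their link with reflection positivity is classical [GJ].

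Let
$$Q(u,u')=\int_\Omega\big(\nabla\bar u\cdot\nabla u'+\hat m\,\bar uu'\big)\,d\mathrm{vol}_{\hat g},\qquad Q(u)=Q(u,u).$$
Since $\hat m>0$, the space $\{u\in H^1_{\rm loc}(\overline\Omega):Q(u)<\infty\}$ is a Hilbert space, with a continuous trace into $L^2_{\rm loc}(\Sigma)$. Let $\mathcal X$ and $\mathcal X_0$ be the closures in it of $C_c^\infty(\overline\Omega)$ and $C_c^\infty(\Omega)$.

The space $\mathcal X_0$ is the kernel of the trace on $\mathcal X$. For the nontrivial inclusion, let $u\in\mathcal X$ be real with zero trace, and take real $u_n\in C_c^\infty(\overline\Omega)$ converging to $u$. The functions $\max(-|u_n|,\min(u,|u_n|))$ have compact support and zero trace, so they lie in $\mathcal X_0$. They have energy at most $Q(u)+Q(u_n)$ and tend to $u$ in $L^2_{\rm loc}$. Hence they converge weakly to $u$, and $u\in\mathcal X_0$.

Let
$$\mathcal H=\mathcal X\ominus\mathcal X_0=\{u\in\mathcal X:Ku=0\text{ in }\Omega\}.$$
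Define two continuous linear maps $C_c^\infty(\Sigma)\to\mathcal H$:

* $U_{\rm D}f$ is the orthogonal projection onto $\mathcal H$ of any extension of $f$ in $C_c^\infty(\overline\Omega)$. Its trace is $f$.
* $U_{\rm N}f$ is given by the Riesz theorem: $Q(u,U_{\rm N}f)=(u|f)_\Sigma$ for all $u\in\mathcal X$.

Both have dense range. For $U_{\rm D}$, this is because $C_c^\infty(\overline\Omega)$ is dense in $\mathcal X$. For $U_{\rm N}$, a vector of $\mathcal H$ orthogonal to the range has zero trace, so it lies in $\mathcal H\cap\mathcal X_0=\{0\}$.

For $u\in\mathcal H$ and $\psi\in C_c^\infty(\overline\Omega)$ we have $Q(u,\psi)=(\partial_\nu u|\psi)_\Sigma$. To see this, integrate by parts on the complement of $\{s<s_0\}$ and let $s_0\downarrow0$. Hence, writing $U^\pm f=U_{\rm D}f_0\pm U_{\rm N}f_1$ for $f\in C_c^\infty(\Sigma)^2$,
$$Q(u,U^+f)=q(\gamma u,f)\qquad(u\in\mathcal H). \tag{7}$$

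**Theorem 3.** *For any cap, the forms*
$$\lambda^\pm(f,f')=\tfrac12\,Q(U^\pm f,U^\pm f') \tag{8}$$
*are the Cauchy covariances of a pure Hadamard state. Its spacetime covariances map $C_c^\infty(M)$ continuously into $C^\infty(M)$.*

**Proof.** *State.* Clearly $\lambda^\pm\ge0$, and
$$(\lambda^+-\lambda^-)(f,f')=Q(U_{\rm D}f_0,U_{\rm N}f_1')+Q(U_{\rm N}f_1,U_{\rm D}f_0')=q(f,f').$$

*Purity.* The map $Jf=(U_{\rm D}f_0,U_{\rm N}f_1)$ has dense range in $\mathcal H\oplus\mathcal H$. We have $\lambda(f,f)=\|Jf\|^2$ and $q(f,f')=\langle SJf,Jf'\rangle$, where the unitary $S$ exchanges the two summands. This gives (1).

*Hadamard property.* Following [SVW], consider the $\mathcal H$-valued distribution $\Psi(F)=U^+\rho EF$. Then
$$(F|\Lambda^+F')_M=\tfrac12Q\big(\Psi(F),\Psi(F')\big).\tag{9}$$
For $u\in\mathcal H$, let $\phi_u$ be the wave with data $\gamma u$. By (7) and (3),
$$Q(u,\Psi(F))=-i(\phi_u|F)_M ,$$
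and $\mathrm{WF}(\phi_u)\subset\mathcal N^+$ by Theorem 2.

Let $(x_0,\xi_0)\notin\mathcal N^+$ with $\xi_0\ne0$. In a chart, choose a cutoff $\chi$ with $\chi(x_0)\ne0$ and a closed conic neighbourhood $\Gamma$ of $\xi_0$ such that $\operatorname{supp}\chi\times\Gamma$ misses $\mathcal N^+$. For every $k$, the family
$$(1+|\xi|)^k\,\Psi(\chi e^{ix\cdot\xi}),\qquad \xi\in\Gamma,$$
is then weakly bounded in $\mathcal H$, and hence bounded. For any other coordinate cutoff $\chi'$, the norm of $\Psi(\chi'e^{ix\cdot\xi'})$ grows at most polynomially in $\xi'$, by continuity of $\Psi$.

By Cauchy–Schwarz in (9), the localized Fourier transform of $\Lambda^+$ therefore decays rapidly on each cone $\{\xi\in\Gamma,\ |\xi'|\le C|\xi|\}$. The same argument applies to the second variable. Also, the kernel of $\Lambda^-$ is the complex conjugate of that of $\Lambda^+$, because $U^-\rho EF=\overline{\Psi(\bar F)}$. With $o$ the zero section, we obtain
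$$\mathrm{WF}'(\Lambda^\pm)\subset(\mathcal N^\pm\cup o)\times(\mathcal N^\pm\cup o).$$

It remains to exclude zero covectors, which is a standard step. The two wave front sets are disjoint and $\Lambda^+-\Lambda^-=iE$, so both lie in $\mathrm{WF}'(E)$. Suppose that $(x,\xi;x',0)\in\mathrm{WF}(E_{\rm ret})$. The kernel $P_xE_{\rm ret}=\delta$ has no wave front points of this form. By (E) and (P), the singularity persists along a whole null geodesic in $x$, with $x'$ fixed. That geodesic leaves $J^+(x')$ in the past, which contradicts the support property of $E_{\rm ret}$.

The same reasoning applies to $E_{\rm adv}$, and $E$ is antisymmetric. So neither covector vanishes on $\mathrm{WF}'(E)$, and the state is Hadamard.

Finally, since $\mathrm{WF}(\Lambda^\pm)$ contains no point $(x,\xi;x',0)$, the operators $\Lambda^\pm$ map $C_c^\infty(M)$ into $C^\infty(M)$ [Hö, Thm. 8.2.12]. They are continuous by the closed graph theorem. ∎

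## 5. Proof of Theorem 1

We return to the setting of Section 2.

### (a) Half of the Euclidean section is a cap

This is a form of Sanders's infinitesimal Cauchy–Riemann equations [Sa, §2]. We prove it by scaling.

The Taylor coefficients to be compared are continuous on $\Sigma$, so it suffices to work near a point of $\Sigma\setminus B$. There $g$ and $\hat g$ are the members $c=-1$ and $c=1$ of the family
$$g_c=c\,v^2dT^2+h,\qquad c\in\mathbb R\setminus\{0\}.$$
For $\hat g$, take $T=\tau$ near $\Sigma^+$, and use $r$ and $T=\tau-b$ near $\Sigma^-$. The future normal for $g$ and the inward normal for $\hat g$ are then both $v^{-1}\partial_T$.

Let $\sigma\mapsto\Phi_c(\sigma,y)$ be the $g_c$-geodesic from $(0,y)$ with velocity $v^{-1}\partial_T$. By the Gauss lemma, $\Phi_c^*g_c=c\,d\sigma^2+h_{c,\sigma}$. Let $p_j(c)$ be the $j$-th derivative of $(h_{c,\sigma},m\circ\Phi_c)$ at $\sigma=0$. The geodesic equations
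$$\frac{d}{d\sigma}(v^2\dot T)=0,\qquad \nabla_{\dot y}\dot y=c\,\dot T^2\,v\nabla v$$
are polynomial in $c$. Hence so is each $p_j$.

For real $a\neq0$, the map $T\mapsto aT$ is an isometry from $g_{a^2c}$ to $g_c$ that multiplies the initial velocity by $a$. Therefore
$$p_j(a^2c)=a^jp_j(c).$$
This is a polynomial identity in $a$, so it also holds for $a=i$. Taking $c=-1$ gives $p_j(1)=i^jp_j(-1)$, which is the matching condition.

Theorem 3 now provides a pure Hadamard state with the required mapping property. It remains to identify this state and to prove uniqueness.

### (b) Its covariance is given by the Calderón projector

Let $\psi\in C_c^\infty(\Omega)$ and $w=G\psi$. Put
$$w_{\rm N}=(w+w\circ\theta)|_\Omega,\qquad w_{\rm D}=(w-w\circ\theta)|_\Omega .$$
Both lie in $\mathcal X$, and $Kw_{\rm N}=Kw_{\rm D}=\psi$ in $\Omega$. Their boundary data are $\gamma w_{\rm N}=(2w,0)$ and $\gamma w_{\rm D}=(0,2\partial_\nu w)$. In particular $w_{\rm D}\in\mathcal X_0$. Green's formula and density give
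$$\begin{aligned}Q(u,w_{\rm N})&=(u|\psi)_\Omega&&\text{for }u\in\mathcal X,\\
Q(u,w_{\rm D})&=(u|\psi)_\Omega+2(u|\partial_\nu w)_\Sigma&&\text{for }u\in C_c^\infty(\overline\Omega)+\mathcal X_0 .\end{aligned}$$

Take $u=U_{\rm N}f_1$ in the first line, whose left side becomes $2(f_1|w)_\Sigma$. Take $u=U_{\rm D}f_0$ in the second, whose left side becomes $0$. Adding the two,
$$\tfrac12(U^+f|\psi)_\Omega=(f_1|w)_\Sigma-(f_0|\partial_\nu w)_\Sigma=(jf|G\psi)_N .$$
Thus $(Gjf)|_\Omega=\frac12U^+f$, and $Df=\frac12\gamma U^+f$. By (7) and (8), $q(f,Df')=\lambda^+(f,f')$. This proves parts 1 and 2.

### (c) It extends the double KMS state

First, $C_c^\infty(\overline\Omega\setminus B)$ is dense in $\mathcal X$. Take a smooth $\chi$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Set $\chi_n=\chi(-n^{-1}\log\ell)$ near $B$, and $\chi_n=1$ elsewhere. Then
$$\int_\Omega|\nabla\chi_n|^2\le \frac C{n^2}\int_{e^{-2n}}^{e^{-n}}\frac{d\ell}{\ell}=\frac Cn ,$$
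so $\chi_nu\to u$ in $\mathcal X$ for every $u\in C_c^\infty(\overline\Omega)$.

Hence $\mathcal X$ is the completion of $C_c^\infty([0,b]\times\Sigma^+)$ for
$$Q(u)=\int_0^b\big(\|\partial_\tau u\|_{\mathfrak h}^2+\|\epsilon u\|_{\mathfrak h}^2\big)\,d\tau .$$

By the spectral theorem, write $\mathfrak h=L^2(Z)$, with $\epsilon$ acting as multiplication by a positive function. Then $\mathcal X$ and $\mathcal X_0$ become the spaces of all measurable maps of finite energy from $Z$ to $H^1(0,b)$ and to $H_0^1(0,b)$, respectively. Indeed, the functions $\cos(n\kappa\tau)f$, respectively $\sin(n\kappa\tau)f$, with $f\in C_c^\infty(\Sigma^+)$, span dense subspaces of these spaces. This follows from Fourier expansion in $\tau$ and the fact that $C_c^\infty(\Sigma^+)$ is a core for $\epsilon$.

So $\mathcal H$ consists of the finite energy solutions of $-u''+\epsilon^2u=0$, solved pointwise on $Z$. The solution with boundary values $a=(a_0,a_b)$ is
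$$u(\tau)=\frac{a_0\sinh((b-\tau)\epsilon)+a_b\sinh(\tau\epsilon)}{\sinh b\epsilon}.$$
Its outward derivatives are $(-u'(0),u'(b))=Aa$, so its energy is $\|A^{1/2}a\|^2$.

Let $f\in C_c^\infty(\Sigma\setminus B)^2$. Then $U_{\rm D}f_0$ is the solution with $a=f_0$. For $u\in C_c^\infty([0,b]\times\Sigma^+)$ we have
$$(u|f_1)_\Sigma=\big\langle(u(0),u(b)),\,|v|f_1\big\rangle_{\mathfrak h\oplus\mathfrak h}.$$
So $U_{\rm N}f_1$ is the solution with $Aa=|v|f_1$, provided that this solution has finite energy.

To check this, note that $m|v|$ is bounded below by a positive constant on $\operatorname{supp}f_1$. Hence $|\langle\psi,|v|f_1\rangle|\le C\|\epsilon\psi\|$ for $\psi\in C_c^\infty(\Sigma\setminus B)$, which means that $|v|f_1\in\operatorname{Dom}\epsilon^{-1}$. Since $A^{-1}\le C(1+\epsilon^{-2})$, the energy is finite. Therefore
$$Q(U_{\rm D}f_0)=\|A^{1/2}f_0\|^2,\qquad Q(U_{\rm N}f_1)=\big\|A^{-1/2}|v|f_1\big\|^2,$$
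and (8) reduces to (2). As $\rho E$ maps $C_c^\infty(W)$ into $C_c^\infty(\Sigma\setminus B)^2$, the state restricts to $\omega_\beta$ on $W$.

### (d) Uniqueness

We run Gérard's two-step argument [G1] in spacetime, where it needs no microlocal analysis. A smooth solution of $P\phi=0$ that vanishes on $W$ has zero Cauchy data on the dense set $\Sigma\setminus B$. It therefore vanishes everywhere.

Let $R=\Lambda_1^+-\Lambda_2^+=\Lambda_1^--\Lambda_2^-$ be the difference of the covariances of two states as in part 3. Each $RF$ is a smooth solution. If $F\in C_c^\infty(W)$, then $RF$ vanishes on $W$, so $RF=0$.

For arbitrary $F'\in C_c^\infty(M)$, it follows that $(F|RF')_M=(RF|F')_M=0$ for all $F\in C_c^\infty(W)$. Thus $RF'$ vanishes on $W$, and hence everywhere. So $R=0$, and the two states coincide. ∎

**Scope.** The proof uses staticity to obtain a real Euclidean metric, which makes the odd Taylor coefficients vanish and $L$ smooth. It does not cover the stationary horizons of [G2], whose Wick-rotated metric is complex.
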